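\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\simQ}{\sim_{\mathbb{Q}}}

\title{Super-rigidity of affine Fano varieties via pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Cheltsov, Dubouloz and Park for super-rigidity of affine Fano varieties. Both conditions in the definition of super-rigidity are read off from the poles of a pluricanonical form, without resolution of indeterminacy or the Negativity Lemma.
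\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Unless stated otherwise, we work over an arbitrary field $\Bbbk$ of characteristic zero.

Since the work of Iskovskikh and Manin \cite{IM71}, birational maps of Fano varieties have been controlled by the N\"other--Fano inequality. Cheltsov, Dubouloz and Park \cite{CDP18} found a counterpart of this method for isomorphisms of affine varieties. The purpose of this article is to simplify the proof of their main theorem. We first recall their definitions.

\begin{definition}
\label{definition:affine-Fano}
Let $X$ be a normal $\mathbb{Q}$-factorial projective variety whose Picard group has rank~$1$, and let $S$ be a prime divisor on it. If $(X,S)$ is purely log terminal and $-(K_X+S)$ is ample, then $X\setminus S$ is called an \emph{affine Fano variety} with completion $X$ and boundary~$S$.

Let $\rho\colon Y\to B$ be a dominant, non-birational, projective morphism of normal quasi-projective varieties with connected fibers, and let $T$ be a prime divisor on $Y$. One calls $Y\setminus T$ a \emph{relative affine Fano variety} over $B$ if the generic fiber $Y_\eta$ and the divisor $T_\eta=T|_{Y_\eta}$ are the completion and the boundary of an affine Fano variety over $\Bbbk(B)$.
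\end{definition}

Note that the divisors $S$ and $T_\eta$ are ample.

\begin{definition}
\label{definition:rigid}
The affine Fano variety $X\setminus S$ is \emph{super-rigid} if
\begin{enumerate}
\item every isomorphism from $X\setminus S$ to an affine Fano variety with completion $Y$ and boundary $T$ extends to an isomorphism of pairs $(X,S)\cong(Y,T)$;
\item no open subset of $X\setminus S$ is a relative affine Fano variety over a base of positive dimension.
\end{enumerate}
\end{definition}

The second condition excludes, in particular, open $\mathbb{A}^1$-cylinders $B\times\mathbb{A}^1$ with $\dim B>0$. Here is the main theorem of \cite{CDP18}, in the sharper of the two forms stated there (\cite[Theorem~2.5]{CDP18}).

\begin{theoremA*}
An affine Fano variety with completion $X$ and boundary $S$ is super-rigid as soon as the following condition holds:
\begin{itemize}
\item[$(\star)$] the pair $(X,S+\lambda\mathcal{M})$ is log canonical along $S$ whenever $\mathcal{M}$ is a mobile linear system on $X$ and $\lambda$ is a positive rational number with $K_X+S+\lambda\mathcal{M}\simQ 0$.
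\end{itemize}
\end{theoremA*}

It is mostly applied through the $\alpha$-invariant of the boundary. Write $\Diff_S(0)$ for the different, so that $(K_X+S)|_S\simQ K_S+\Diff_S(0)$. The number $\alpha(S,\Diff_S(0))$ is the supremum of those $t$ for which $(S,\Diff_S(0)+tD)$ is log canonical for all effective $\mathbb{Q}$-divisors $D\simQ-(K_S+\Diff_S(0))$.

\begin{theoremB*}
An affine Fano variety whose boundary $S$ satisfies $\alpha(S,\Diff_S(0))\geqslant 1$ is super-rigid.
\end{theoremB*}

The only earlier proof of Theorem~A known to us is the original one. It rests on two separate inequalities \cite[Lemmas~2.1 and~2.3]{CDP18}, each obtained by comparing ramification formulas on a common resolution. The first needs two applications of the Negativity Lemma, for two different multiples of a linear system. The second needs a compactification of the fibration and an analysis of the exceptional divisors. The closely related local result of Cheltsov, Park and Shramov \cite{CPS18} also uses a common resolution and the Negativity Lemma.

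In Section~\ref{section:forms} we replace all of this by one observation. Suppose that $Y\setminus T$ is open in $X\setminus S$, and let $G$ be any prime divisor on it. Applied to the pencil spanned by multiples of $S$ and $G$, condition $(\star)$ gives a pluricanonical form that has no zeros or poles on $Y$ outside $T\cup G$, and whose pole is at least logarithmic along $S$ and at most logarithmic along $T$. Choosing $G$ not to contain the center of $S$ gives condition~(1) of Definition~\ref{definition:rigid}. Choosing $G$ vertical gives condition~(2). No discrepancies other than those of $S$ and $T$ are computed.

The ingredients have precedents. Reading discrepancies from a volume form is standard for log Calabi--Yau pairs (see, for instance, \cite{CK16}). Prokhorov moves a log Calabi--Yau boundary from one model to another in his criterion for the uniqueness of a purely log terminal blow-up (\cite[Theorem~4.3]{Pr00}, see also \cite[Theorem~2.1]{Ku01}). That criterion is the local analogue of Theorem~B, and its proof is the closest in spirit to ours. Restricting such a boundary to a general fiber is the usual obstruction to cylinders (see \cite{KPZ11} and \cite[\S2.1]{CPPZ21}).

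The remaining theorem announced in the introduction of \cite{CDP18} is independent of the first two and supplies non-examples. As in \cite[\S4]{CDP18}, the ground field for it is $\mathbb{C}$. An open $\mathbb{A}^1$-cylinder in a surface $S$ is \emph{$(-K_S)$-polar} if its complement is the support of an effective $\mathbb{Q}$-divisor $D\simQ-K_S$.

\begin{theoremC*}
Let $S$ be a complex del Pezzo surface with Du Val singularities of degree $3$, $2$ or $1$, embedded by its anticanonical ring in $\mathbb{P}=\mathbb{P}^3$, $\mathbb{P}(1,1,1,2)$ or $\mathbb{P}(1,1,2,3)$, respectively. Suppose that $S$ has a $(-K_S)$-polar cylinder. Then $\mathbb{P}\setminus S$ is an affine Fano variety containing an open $\mathbb{A}^1$-cylinder, and so is not super-rigid.
\end{theoremC*}

For completeness we prove it in Section~\ref{section:complements}. There we start from the same equations as \cite{CDP18}, but write down the cylinder in coordinates instead of studying the generic member of a pencil of surfaces.

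\section{Pluricanonical forms and the log N\"other--Fano inequality}
\label{section:forms}

This section contains the proofs of Theorems~A and~B. We identify a prime divisor $E$ on a normal birational model with its valuation $\ord_E$. Let $V$ be a normal projective variety, and let $\Delta$ be a $\mathbb{Q}$-divisor, not necessarily effective, such that $K_V+\Delta$ is $\mathbb{Q}$-Cartier. We write $A_{V,\Delta}(E)$ for the log discrepancy of $E$. For a linear system $\mathcal{M}$ one has, as usual,
$$
A_{V,\Delta+\lambda\mathcal{M}}(E)=A_{V,\Delta}(E)-\lambda\ord_E(\mathcal{M}),
\qquad
\ord_E(\mathcal{M})=\min_{M\in\mathcal{M}}\ord_E(M).
$$
If $\omega$ is a rational $m$-canonical form with $\Div_V(\omega)=-m\Delta$, then $\omega$ generates $\mathcal{O}_V(m(K_V+\Delta))$, and the definition of the log discrepancy reads
\begin{equation}
\label{equation:form}
A_{V,\Delta}(E)=1+\frac{1}{m}\ord_E(\omega).
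\end{equation}

Fix an affine Fano variety $U=X\setminus S$ with completion $X$ and boundary $S$.

\begin{lemma}[Log N\"other--Fano inequality]
\label{lemma:form}
Assume $(\star)$. Let $T$ and $G$ be distinct prime divisors on a normal variety $Y$ such that $Y\setminus T$ is an open subset of $U$. Then, for some $m>0$, there is a rational $m$-canonical form $\omega$ with
$$
\ord_S(\omega)\leqslant -m
\qquad\text{and}\qquad
\Div_Y(\omega)=-m(cT+eG),
$$
where $c,e\in\mathbb{Q}$ and $c\leqslant 1$.
\end{lemma}

\begin{proof}
Let $G_X\neq S$ be the closure of $G\setminus T$ in $X$. Since $X$ is $\mathbb{Q}$-factorial of Picard rank~$1$, we have $pS\sim qG_X$ for some positive integers $p$ and $q$. These two divisors span a mobile pencil $\mathcal{M}$, and $K_X+S+\lambda\mathcal{M}\simQ0$ for some rational $\lambda>0$. We have
$$
A_{X,S+\lambda\mathcal{M}}(T)\geqslant 0.
$$
Indeed, if the center of $T$ on $X$ lies in $S$, this is $(\star)$. Otherwise $\ord_T(\mathcal{M})=0$, and it holds because $(X,S)$ is log canonical.

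As $\ord_T$ is a valuation, its minimum on $\mathcal{M}$ is attained at one of the two generators $M\in\{pS,\,qG_X\}$. Put $\Delta=S+\lambda M$, so that $A_{X,\Delta}(T)\geqslant0$. Since $K_X+\Delta\simQ0$, there is a rational $m$-canonical form $\omega$ with $\Div_X(\omega)=-m\Delta$. Then $\ord_S(\omega)\leqslant-m$ because $\Delta\geqslant S$, and $\ord_T(\omega)\geqslant-m$ by \eqref{equation:form}. Finally, $\Delta$ is supported on $S\cup G_X$, so $\omega$ has no zeros or poles on $Y\setminus(T\cup G)$.
\end{proof}

\begin{theorem}[Theorem~A]
If $(\star)$ holds, then $U$ is super-rigid.
\end{theorem}

\begin{proof}
(1) Let $Y\setminus T$ be an affine Fano variety, identified with $U$ by a given isomorphism. Choose a prime divisor $G\neq T$ on $Y$ that does not contain the center of $S$, for example a component of a general hyperplane section. Take $\omega$, $c$ and $e$ from Lemma~\ref{lemma:form}. Using in turn $c\leqslant1$, the choice of $G$, and \eqref{equation:form}, we get
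$$
A_{Y,T}(S)\leqslant A_{Y,cT}(S)=A_{Y,cT+eG}(S)=1+\frac{1}{m}\ord_S(\omega)\leqslant 0.
$$
Since $(Y,T)$ is purely log terminal, $T$ is the only divisor whose log discrepancy is not positive. Hence $\ord_S=\ord_T$, and for every $n\geqslant0$
$$
H^0(X,nS)=\big\{f\in\mathcal{O}(U)\ \big|\ \ord_S(f)\geqslant-n\big\}=H^0(Y,nT).
$$
The divisors $S$ and $T$ are ample, so taking $\mathrm{Proj}$ of the direct sum gives an isomorphism $X\cong Y$. It is the identity on $U$, and therefore maps $S$ onto $T$.

(2) Suppose that an open subset $Y\setminus T$ of $U$ is a relative affine Fano variety with respect to $\rho\colon Y\to B$, where $\dim B>0$. The morphism $\rho$ is surjective, so we may take for $G$ a component of the pull-back of a nonzero effective Cartier divisor on $B$. Then $G$ is disjoint from $Y_\eta$; in particular, $G\neq T$. Lemma~\ref{lemma:form} gives $K_Y+cT+eG\simQ0$ with $c\leqslant1$. Restricting to $Y_\eta$, we obtain
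$$
-(K_{Y_\eta}+T_\eta)+(1-c)T_\eta\simQ0.
$$
This is impossible, because the left hand side is an ample divisor on a projective variety of positive dimension.
\end{proof}

\begin{remark}
The proof uses $(\star)$ only for pencils spanned by a multiple of $S$ and a multiple of another prime divisor. Part~(2) uses neither the Picard rank of $Y_\eta$ nor the pure log terminality of $(Y_\eta,T_\eta)$.
\end{remark}

Theorem~B now follows as in \cite{CDP18}, by Inversion of adjunction (\cite[Theorem~17.6]{Ko92}, \cite[Theorem~4.9]{Ko13}). We use it in the following form: \emph{if $S$ is a normal prime divisor on a normal $\mathbb{Q}$-factorial variety $X$, and $D$ is an effective $\mathbb{Q}$-divisor whose support does not contain $S$, then $(X,S+D)$ is purely log terminal near $S$ if and only if $(S,\Diff_S(0)+D|_S)$ is Kawamata log terminal.} Both properties can be checked over the algebraic closure of $\Bbbk$. Recall also that the boundary $S$ of a purely log terminal pair $(X,S)$ is normal.

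\begin{theorem}[Theorem~B]
If $\alpha(S,\Diff_S(0))\geqslant1$, then $U$ is super-rigid.
\end{theorem}

\begin{proof}
Let $\mathcal{M}$ and $\lambda$ be as in $(\star)$, and choose $M\in\mathcal{M}$ not containing $S$. Then $\lambda M|_S\simQ-(K_S+\Diff_S(0))$. The pair $(S,\Diff_S(0)+t\lambda M|_S)$ is Kawamata log terminal for $t=0$ and log canonical for all rational $t\in[0,1)$. Log discrepancies are affine functions of $t$, so it is Kawamata log terminal for all these $t$. Thus $(X,S+t\lambda M)$ is purely log terminal near $S$. Letting $t$ tend to $1$, we see that $(X,S+\lambda M)$, and hence $(X,S+\lambda\mathcal{M})$, is log canonical along $S$. Now apply Theorem~A.
\end{proof}

\section{Cylinders in complements to del Pezzo surfaces}
\label{section:complements}

Let $S\subset\mathbb{P}$ be as in Theorem~C, and let $x,y,z,w$ be the coordinates on $\mathbb{P}$, in the order of the weights. If $K_S^2\leqslant2$, then $S$ has an equation $w^2=b(x,y,z)$, and for $K_S^2=1$ the monomial $z^3$ occurs in $b$ (see \cite{HW81}). Thus $S$ lies in the smooth locus of $\mathbb{P}$. Since $S$ and $\mathbb{P}$ have quotient singularities, $(\mathbb{P},S)$ is purely log terminal by Inversion of adjunction. The divisor $-(K_{\mathbb{P}}+S)$ has degree $1$, so $\mathbb{P}\setminus S$ is an affine Fano variety.

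As in \cite{CDP18}, the polar cylinder enters only through \cite[Theorem~1.5]{CPW16}. By that theorem, \emph{if $S$ has a $(-K_S)$-polar cylinder, then it has a singular point $P$, which can be chosen not of type $\mathrm{A}_1$ when $K_S^2=2$, and not of type $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$ or $\mathrm{D}_4$ when $K_S^2=1$.} The following normal form is essentially \cite[Lemma~4.5]{CDP18}. Its verification is omitted there, so we include one.

\begin{lemma}
\label{lemma:equation}
In suitable coordinates, $S$ is defined by a polynomial
$$
F=x\,g(y,z,w)+h(y,z,w)
$$
for which one of the following holds, with a constant $c$ and a polynomial $p$:
\begin{enumerate}
\item $g(1,z,w)=cw+p(z)$;
\item $K_S^2=1$ and $g=czw+p(y,z)$, where $c\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K_S^2\leqslant2$, then $w$ and $b$ vanish at $P$. So in every case some coordinate of weight $1$ is nonzero at $P$, and we may assume that $P=[1:0:0:0]$. If $K_S^2=3$, then $F=xg+h$ for a quadratic form $g$, which can be brought to one of the forms $yw+z^2$, $yw$, $y^2$, $0$. This gives~(1).

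Let $K_S^2\leqslant2$. The type of $P$ is the type of the plane curve singularity $\beta(y,z)=b(1,y,z)=0$. Let $\beta_0$ be the part of $\beta$ that comes from the terms of $b$ divisible by $x^2$. We claim that one can arrange $\beta_0=s^2$, where $s=ay$ if $K_S^2=2$, and $s=ay^2$ or $s=az$ if $K_S^2=1$, for a constant $a$. This suffices, for then $b=x^2s^2+xb_1(y,z)+b_0(y,z)$, and the substitution $w\mapsto w+xs$ turns $w^2-b$ into
$$
x(2sw-b_1)+w^2-b_0.
$$

If $K_S^2=2$, then $\beta_0$ is the quadratic part of $\beta$. It is a square because $P$ is not of type $\mathrm{A}_1$, and the claim follows.

If $K_S^2=1$, then $\beta_0$ consists of the terms of $\beta$ in $y^2$, $yz$, $z^2$, $y^3$, $y^2z$ and $y^4$. The substitutions $z\mapsto z+c_1y+c_2y^2$ come from automorphisms of $\mathbb{P}$ and preserve the term $z^3$ of $\beta$. Suppose first that $\beta$ has multiplicity~$2$. Its quadratic part is a square, since $P$ is not of type $\mathrm{A}_1$. As $P$ is not of type $\mathrm{A}_2$, this square is not proportional to $y^2$, so we can make it $(az)^2$; for the same reason, $y^3$ is then absent. Now $\beta_0$ is a quadratic form in $z$ and $y^2$. It is a square, since $P$ is not of type $\mathrm{A}_3$, so we can make it $(az)^2$. Suppose next that $\beta$ has multiplicity~$3$. Its cubic part has a multiple linear factor, since $P$ is not of type $\mathrm{D}_4$. This factor is not $y$, so we can make it $z$. Then $\beta_0=(ay^2)^2$.
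\end{proof}

\begin{theorem}[Theorem~C]
The affine Fano variety $\mathbb{P}\setminus S$ contains an open $\mathbb{A}^1$-cylinder.
\end{theorem}

\begin{proof}
In case~(1) of Lemma~\ref{lemma:equation} we work in the chart $\{y=1\}\cong\mathbb{A}^3$. If $g=0$, then $F$ does not involve $x$, and $\{F\neq0\}$ is a cylinder. Otherwise $F$ can replace $x$ as a coordinate wherever $g$ does not vanish, so that
$$
\{gF\neq0\}\cong\mathbb{G}_m\times\big(\mathbb{A}^2\setminus\{cw+p(z)=0\}\big).
$$
The second factor is $\mathbb{G}_m\times\mathbb{A}^1$ if $c\neq0$, and $\{p\neq0\}\times\mathbb{A}^1$ if $c=0$.

In case~(2), solving for $w$ and then for $x$ gives
$$
\mathbb{C}[x,y,z,w]\big[(zgF)^{-1}\big]=\mathbb{C}\big[y,z^{\pm1},g^{\pm1},F^{\pm1}\big].
$$
The unit $t=g/z^2$ has weight $1$, so the part of this ring of weight $0$ is
$$
\mathbb{C}\big[y/t,\ (z/t^2)^{\pm1},\ (F/t^6)^{\pm1}\big].
$$
Hence the open subset $\{zgF\neq0\}$ of $\mathbb{P}\setminus S$ is isomorphic to $\mathbb{A}^1\times\mathbb{G}_m^2$.
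\end{proof}

\end{document}
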